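# Star Unimodality of Multivariate Self-decomposable Laws: One-Factor Subordinators and Gage's Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every self-decomposable law on the line is unimodal. We study the corresponding question in higher dimensions, without assuming symmetry. We prove that one-factor models are star unimodal whenever their building blocks have log-concave logarithms. This covers the $\boldsymbol\alpha$-gamma subordinator in every dimension, for all parameters and at all times. We then show that the general question contains a strong geometric statement: a positive answer, even for subordinated Cauchy processes alone, implies the logarithmic Brunn–Minkowski inequality and an extension of Gage's planar inequality to all dimensions. We prove this extension for zonoids. The general question remains open.

## 1 Introduction

Multivariate subordinators serve as the clocks of many dependent Lévy models. Buchmann, Lu and Madan [5] run correlated Brownian motion on Thorin subordinators by weak subordination. Their leading example is Semeraro's $\boldsymbol\alpha$-gamma subordinator [17], in which a common gamma process is added to idiosyncratic ones. These clocks are self-decomposable, as are all stable processes (see [3, 6] for the behaviour of this property under subordination).

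Yamazato [22] proved that every self-decomposable law on $\mathbb R$ is unimodal. Wolfe [20] proved that every *symmetric* self-decomposable law on $\mathbb R^n$ is unimodal, in a sense that makes its density decrease along rays from the origin. Heavy tails in different directions rule out convex level sets, so decrease along rays, called star unimodality, is the natural property to ask for. This leads to the following statement.

> **(Y)** In every dimension, every self-decomposable law with a density is star unimodal.

Wolfe's theorem says nothing about subordinators, and we know of no published proof or disproof of (Y). We do not settle it here. We prove three things.

- Star unimodality holds for one-factor models built from gamma, inverse Gaussian and many other variables. No smallness, symmetry or moment condition is needed.
- (Y) implies the logarithmic Brunn–Minkowski inequality, conjectured in [4], for which a proof appeared only in 2026 [13] (see also [10]). It also implies that Gage's inequality [9] extends from the plane to all dimensions.
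- This extension of Gage's inequality is true for zonoids. As a result, we obtain star unimodal self-decomposable laws with arbitrarily many factors.

The paper is arranged as follows. Section 2 states the main results. Section 3 applies the first to subordinators and stable laws. Section 4 introduces the subordinated Cauchy laws that connect (Y) with convex bodies. Longer proofs are collected in Section 5.

## 2 Main Results

Elements of $\mathbb R^n$ are row vectors, $\mathbf x'$ is the transpose of $\mathbf x$, and $\langle\mathbf x,\mathbf y\rangle=\mathbf x\mathbf y'$. A random vector $X$ is *self-decomposable* if, for each $c\in(0,1)$, it has the law of $cX+X_c$ for some $X_c$ independent of $X$. This class is closed under linear maps and independent sums [15].

**Star unimodality.** We use the notion of Olshen and Savage [12].

**Definition 2.1.** A random vector $X$ with a density on $\mathbb R^n$ is *star unimodal* with *centre* $\mathbf m$ if
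$$\mathbb P(X-\mathbf m\in cA)\ge c^n\,\mathbb P(X-\mathbf m\in A)\qquad\text{for all Borel sets }A\text{ and }0<c<1.\tag{2.1}$$

Equivalently, some version of the density is nonincreasing along every ray from $\mathbf m$ (see [8, 12]). For $n=1$ this is ordinary unimodality.

**One-factor models.** A positive random variable $\xi$ is *multiplicatively strongly unimodal* (MSU) [7] if $\ln\xi$ has a log-concave density. Equivalently, $\xi$ has a density $g$ for which $s\mapsto\ln g(e^s)$ is concave. The density $g$ itself may be unbounded, heavy-tailed or log-convex.

**Theorem 2.1.** *Let $r+q=n+1$, where $r,q\ge0$. Let $\xi_1,\dots,\xi_r$ be MSU, let $Z$ have a log-concave density on $\mathbb R^q$, and suppose these are independent. If $\Lambda\in\mathbb R^{(n+1)\times n}$ has rank $n$, then $X=(\xi_1,\dots,\xi_r,Z)\Lambda$ is star unimodal.*

**Remark 2.1.** The entries of $\Lambda$ may have either sign. For sufficiently regular factors, the proof shows that the density $f$ of $X$ satisfies
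$$f\big((1-\tau)\mathbf x+\tau\mathbf y\big)\,\sup f\ \ge\ f(\mathbf x)f(\mathbf y),\qquad 0<\tau<1.\tag{2.2}$$
In particular, every maximiser of $f$ is then a centre. □

**Convex bodies.** For a convex body $K\subseteq\mathbb R^k$, let $|K|$, $h_K$ and $S_K$ denote its volume, support function and surface area measure [16]. Let $w_K(\mathbf u)=(h_K(\mathbf u)+h_K(-\mathbf u))/2$ be its half-width. *Symmetric* means $K=-K$. A *zonotope* is a finite sum of symmetric segments, and a *zonoid* is a limit of zonotopes.

**Theorem 2.2.** *Assume (Y). Then, for all $k$, all symmetric convex bodies $K,L\subseteq\mathbb R^k$ and $0<\tau<1$,*
$$\big|\{\mathbf y:\langle\mathbf y,\mathbf u\rangle\le h_K(\mathbf u)^{1-\tau}h_L(\mathbf u)^{\tau}\text{ for all }\mathbf u\}\big|\ \ge\ |K|^{1-\tau}|L|^{\tau}\tag{2.3}$$
*and*
$$\frac1{|K|}\int\frac{h_K^2}{h_L}\,\mathrm dS_K\ \le\ \frac1{|L|}\int h_K\,\mathrm dS_L.\tag{2.4}$$
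*It is enough to assume (Y) for the laws constructed in Section 4.*

**Remark 2.2.** Inequality (2.3) is the logarithmic Brunn–Minkowski inequality, and our proof does not use [13]. If $k=2$ and $L$ is the unit disc, (2.4) says that the integral of the squared support function over $\partial K$ is at most perimeter times area divided by $\pi$. This is Gage's inequality [9]. A single pair $K,L$ violating (2.4) would disprove (Y). □

Our third result needs no hypothesis.

**Theorem 2.3.** *If $K\subseteq\mathbb R^k$ is a zonoid with interior points and $L\subseteq\mathbb R^k$ is any convex body, then*
$$\frac1{|K|}\int\frac{h_K^2}{w_L}\,\mathrm dS_K\ \le\ \frac1{|L|}\int h_K\,\mathrm dS_L.\tag{2.5}$$

**Remark 2.3.** Every symmetric planar body is a zonoid, so (2.5) contains Gage's inequality. Equality holds when $L$ is homothetic to $K$. The closest earlier result we know in higher dimensions is van Handel's local form of (2.3) for zonoids [19], proved by the Bochner method. We do not know whether (2.5) holds for every symmetric $K$. □

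## 3 One-Factor Subordinators

Let $n\ge2$ and $\boldsymbol\alpha\in(0,\infty)^n$. For independent univariate subordinators $G_0,\dots,G_n$, set
$$T=G_0\boldsymbol\alpha+(G_1,\dots,G_n).\tag{3.1}$$
Gamma subordinators give the $\boldsymbol\alpha$-gamma subordinator of [5, 17].

**Proposition 3.1.** *Suppose each $G_j$ in (3.1) is a gamma subordinator, an inverse Gaussian subordinator, or a stable subordinator of index at most $1/2$. Then $T(t)$ is star unimodal for every $t>0$.*

**Proof.** Gamma and inverse Gaussian densities are proportional to $x^{p-1}\exp(-ax-b/x)$ with $a,b\ge0$, so they are MSU. A positive stable law is MSU if and only if its index is at most $1/2$ [18]. Apply Theorem 2.1 with $q=0$. □

**Proposition 3.2.** *A stable law on $\mathbb R^n$ of index at most $1/2$ is star unimodal if its spectral measure consists of $n+1$ atoms spanning $\mathbb R^n$.*

**Proof.** Up to a shift, this is the law of $\sum_{j=0}^n\xi_j\mathbf v_j$, where the $\mathbf v_j$ are the atoms and the $\xi_j$ are independent positive stable variables. Apply [18] and Theorem 2.1. □

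**Remark 3.1.** For gamma factors, two cases of Proposition 3.1 are elementary. If all shapes are at least $1$, the density is log-concave. If the shapes add up to at most $n$, scaling shows that the origin is a centre. Neither argument applies when, for example, the common factor has shape larger than $n$ and the idiosyncratic factors have shapes below $1$. For small idiosyncratic shapes, the density is even infinite along the ray through $\boldsymbol\alpha$. □

## 4 Subordinated Cauchy Laws

Let $k\ge2$, and let $\mathbf u_1,\dots,\mathbf u_d$ be pairwise non-parallel unit vectors spanning $\mathbb R^k$. For $\mathbf t\in(0,\infty)^d$, set
$$K(\mathbf t)=\{\mathbf y\in\mathbb R^k:|\langle\mathbf y,\mathbf u_i\rangle|\le t_i,\ 1\le i\le d\},\qquad V(\mathbf t)=|K(\mathbf t)|.$$
We use the following standard facts (see [16], his Chapters 5 and 7).

- $V^{1/k}$ is concave and homogeneous of degree $1$.
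- $V$ is continuously differentiable. The derivative $\partial_iV$ is twice the area of the facet with normal $\mathbf u_i$, or $0$ if there is no such facet.
- Off finitely many hyperplanes, $V$ is locally a polynomial, and each slab either contributes a facet or is strictly redundant.

**Construction.** Fix $\mathbf b\in(0,\infty)^d$, an integer $N\ge1$ and integers $N_1,\dots,N_d\ge0$, and put $\theta_i=N_i/N$. Let $E=\{(\langle\mathbf y,\mathbf u_i\rangle)_{i\le d}:\mathbf y\in\mathbb R^k\}$, and let $\Pi$ be the orthogonal projection of $\mathbb R^d$ onto $E^\perp$.

For $j\le N$ and $i\le d$, let $A^+_{ji}$ and $A^-_{ji}$ be exponential with rate $b_i$. Let $C^+_{ji}$ and $C^-_{ji}$ be $N_i$-dimensional Lévy processes with independent standard Cauchy components. All of these are independent. Writing $A_j^\pm=(A^\pm_{ji})_{i\le d}$, define
$$T_j=A_j^++A_j^-,\qquad X_j=\Pi(A_j^+-A_j^-),\qquad W_i=\sum_{j=1}^N\big(C^+_{ji}(A^+_{ji})+C^-_{ji}(A^-_{ji})\big),$$
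and let $Y=(T_1,X_1,\dots,T_N,X_N,W_1,\dots,W_d)$.

For $\mathbf x\in E^\perp$, put $L(\mathbf t,\mathbf x)=\{\mathbf y:|x_i+\langle\mathbf y,\mathbf u_i\rangle|\le t_i,\ i\le d\}$. Let $p_i(\,\cdot\,;s)$ be the density of $N_i$ independent Cauchy variables with scale $s$.

**Proposition 4.1.** *$Y$ is self-decomposable. Its density is a constant multiple of*
$$\prod_{j=1}^Ne^{-\langle\mathbf b,\mathbf t_j\rangle}\,|L(\mathbf t_j,\mathbf x_j)|\ \prod_{i=1}^dp_i(\mathbf w_i;s_i),\qquad s_i=\sum_{j=1}^Nt_{ji}.\tag{4.1}$$

**Proof.** $Y$ is a linear image of the independent vectors $(A^\pm_{ji},C^\pm_{ji}(A^\pm_{ji}))$. Each of these has characteristic function $1/(1+\psi)$, where $\psi$ is positively homogeneous of degree $1$. For $0<c<1$,
$$\frac{1+c\psi}{1+\psi}=c+\frac{1-c}{1+\psi}$$
is a characteristic function, which proves self-decomposability. (This is an instance of the results in [3].)

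Next, $T_j$ has density proportional to $e^{-\langle\mathbf b,\mathbf t\rangle}\prod_it_i$. Given $T_j=\mathbf t$, the vector $A_j^+-A_j^-$ is uniform on $\prod_i[-t_i,t_i]$. Integrating along $E$ gives the first product in (4.1). Given all the exponential variables, the $W_i$ are independent with densities $p_i(\,\cdot\,;s_i)$. □

At points with $\mathbf t_1=\dots=\mathbf t_N=\mathbf t$, all $\mathbf x_j=\mathbf 0$ and all $\mathbf w_i=\mathbf 0$, the density (4.1) is proportional to $e^{N\Theta(\mathbf t)}$, where
$$\Theta(\mathbf t)=\ln V(\mathbf t)-\sum_{i=1}^d\theta_i\ln t_i-\langle\mathbf b,\mathbf t\rangle.\tag{4.2}$$
This identity is the basis of Theorem 2.2. In the other direction, Theorem 2.3 yields star unimodality.

**Proposition 4.2.** *If $\mathbf h\in(0,\infty)^d$ is a critical point of $\Theta$ and $K(\mathbf h)$ is a zonotope, then $Y$ is star unimodal with centre $(\mathbf h,\mathbf 0,\dots,\mathbf h,\mathbf 0,\mathbf 0,\dots,\mathbf 0)$.*

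**Proof.** Write $K=K(\mathbf h)$ and $\theta_i^0=h_i\,\partial_i\ln V(\mathbf h)$. Criticality gives $\theta_i^0=\theta_i+b_ih_i>0$, so $h_K(\mathbf u_i)=h_i$. Homogeneity gives $\sum_i\theta_i^0=k$.

Take a point at which (4.1) is positive, and move it a fraction $\varepsilon$ of the way to the proposed centre. The body $L_j=L(\mathbf t_j,\mathbf x_j)$ is replaced by one containing $(1-\varepsilon)L_j+\varepsilon K$. Since $w_{L_j}(\mathbf u_i)\le t_{ji}$, Theorem 2.3 shows that the right derivative of its log-volume at $\varepsilon=0$ is at least
$$\frac1{|L_j|}\int h_K\,\mathrm dS_{L_j}-k\ \ge\ \sum_i\frac{\theta_i^0h_i}{t_{ji}}-k.$$
The function $p_i$ is jointly homogeneous of degree $-N_i$, and $\partial_s\ln p_i\ge-N_i/s$. Hence the derivative of $\ln p_i$ is at least $N_i(1-Nh_i/s_i)$. Altogether, the right derivative of the log-density is at least
$$\sum_{j,i}\Big(b_i(t_{ji}-h_i)+\frac{(\theta_i+b_ih_i)h_i}{t_{ji}}\Big)-Nk+\sum_iN_i\Big(1-\frac{Nh_i}{s_i}\Big).$$
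Using $t+h^2/t\ge2h$ and $\sum_j1/t_{ji}\ge N^2/s_i$, this is at least $N\sum_i\theta^0_i-Nk=0$. The log-density is continuous along the segment, so it is nondecreasing towards the centre. □

## 5 Proofs

### 5.1 A lemma on centres

We first record some standard properties of Definition 2.1.

**Lemma 5.1.** *Let $X$ have a density $f$ on $\mathbb R^n$.*

*(i) The centres of $X$ form a convex set.*

*(ii) Let $\mathbf m$ be a centre and $0<c<1$. If $f$ is continuous at $\mathbf x$ and at $\mathbf m+c(\mathbf x-\mathbf m)$, then $f(\mathbf m+c(\mathbf x-\mathbf m))\ge f(\mathbf x)$.*

*(iii) If $X$ is a weak limit of star unimodal vectors $X_j$, then $X$ is star unimodal.*

**Proof.** For nonnegative $\psi\in C^1_c(\mathbb R^n)$, put $I_\psi(c)=c^{-n}\mathbb E\psi(\mathbf m+(X-\mathbf m)/c)$. Then (2.1) says that $I_\psi(c)\ge I_\psi(1)$ for all such $\psi$ and $0<c<1$. Differentiating in $c$ shows that this is equivalent to
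$$\mathbb E\big[n\psi(X)+\langle X-\mathbf m,\nabla\psi(X)\rangle\big]\ge0\qquad\text{for all nonnegative }\psi\in C^1_c(\mathbb R^n).\tag{5.1}$$
This condition is affine in $\mathbf m$, which gives (i). Applying (2.1) to small balls gives (ii).

For (iii), let $\mathbf m_j$ be a centre of $X_j$. Choose a ball $B$ of radius $R$ about the origin with $\mathbb P(X_j\in B)>2/3$ for all $j$. Suppose $\|\mathbf m_j\|\to\infty$ along a subsequence, and take $c=1-3R/\|\mathbf m_j\|$. The ball $\mathbf m_j+c(B-\mathbf m_j)$ is disjoint from $B$. By (2.1), its probability is at least $2c^n/3$, which exceeds $1/3$ for large $j$. This is impossible, so the centres are bounded. Now pass to the limit in (5.1) along a convergent subsequence. □

### 5.2 Proof of Theorem 2.1

The quantile parametrisation below is the usual one for the Prékopa–Leindler inequality on the line. Pairing an arithmetic with a harmonic mean goes back to Busemann and to Ball [2]; compare also the planar inequalities in [21]. The additional step here replaces the curved harmonic interpolation by a straight line.

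**Reduction.** Let $g_1,\dots,g_r,g_Z$ be the densities of the factors, and let $G$ be their product, a function on $\mathbb R^{n+1}$. We refer to the indices $1,\dots,r,Z$ as *blocks*.

By Lemma 5.1(iii), we may assume that each $g_i$ is positive on $(0,\infty)$, that $g_Z$ is positive, and that $G$ is continuous and decays exponentially. To arrange this, convolve the laws of $\ln\xi_i$ and $Z$ with narrow Gaussians. Then multiply the densities by $e^{-\delta(t+1/t)}$ and $e^{-\delta\|\mathbf z\|}$, respectively, and normalise. These operations preserve the hypotheses.

Choose $\mathbf v\ne\mathbf 0$ with $\mathbf v\Lambda=\mathbf 0$, and set
$$F(\mathbf p)=\int_{\mathbb R}G(\mathbf p+s\mathbf v)\,\mathrm ds.$$
Up to a constant, $F(\mathbf p)=f(\mathbf p\Lambda)$, where $f$ is a density of $X$. It is continuous and attains its supremum. It suffices to prove (2.2), because taking $\mathbf y$ to be a maximiser then shows that $\mathbf y$ is a centre.

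**Two interpolations.** Fix $\tau\in(0,1)$ and $\mathbf p,\tilde{\mathbf p}$ with $F(\mathbf p),F(\tilde{\mathbf p})>0$. The probability density $s\mapsto G(\mathbf p+s\mathbf v)/F(\mathbf p)$ is continuous, and it is positive exactly on an open interval. Its quantile function $s(u)$, $0<u<1$, is therefore continuously differentiable. Define $\tilde s(u)$ in the same way. Put $\mathbf a=\mathbf p+s\mathbf v$ and $\tilde{\mathbf a}=\tilde{\mathbf p}+\tilde s\mathbf v$. With dots denoting derivatives in $u$,
$$G(\mathbf a)\,\dot s=F(\mathbf p),\qquad G(\tilde{\mathbf a})\,\dot{\tilde s}=F(\tilde{\mathbf p}).\tag{5.2}$$

Let $\mathbf c=(1-\tau)\mathbf a+\tau\tilde{\mathbf a}$, and define a curve $\mathbf w$ by
$$w_i=\frac{a_i\tilde a_i}{c_i}\quad(1\le i\le r),\qquad \mathbf w_Z=\tau\mathbf a_Z+(1-\tau)\tilde{\mathbf a}_Z.$$
The numbers $\ln c_i$ and $\ln w_i$ lie between $\ln a_i$ and $\ln\tilde a_i$, and the two pairs have the same sum. The MSU property therefore gives $g_i(c_i)g_i(w_i)\ge g_i(a_i)g_i(\tilde a_i)$. Log-concavity gives the same inequality for the block $Z$. Hence
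$$G(\mathbf c)\,G(\mathbf w)\ge G(\mathbf a)\,G(\tilde{\mathbf a}).\tag{5.3}$$

In each block $\beta$ we have $\dot{\mathbf w}_\beta=\lambda_\beta\mathbf v_\beta$, where
$$\lambda_i=\frac{\tau\tilde a_i^2\,\dot s+(1-\tau)a_i^2\,\dot{\tilde s}}{c_i^2},\qquad\lambda_Z=\tau\dot s+(1-\tau)\dot{\tilde s}.$$
Let $\omega$ be a primitive of
$$\dot\omega=\Big(\frac\tau{\dot s}+\frac{1-\tau}{\dot{\tilde s}}\Big)^{-1}=\frac{\dot s\,\dot{\tilde s}}{(1-\tau)\dot s+\tau\dot{\tilde s}}.\tag{5.4}$$
By the Cauchy–Schwarz inequality, $\lambda_\beta\ge\dot\omega>0$ for every block.

**Straightening.** Fix a compact interval $J\subseteq(0,1)$. For each block $\beta$, choose $u_\beta\in J$ maximising $g_\beta(\mathbf w_\beta(u))$ over $J$, and set
$$\hat{\mathbf w}_\beta(u)=\mathbf w_\beta(u_\beta)+\big(\omega(u)-\omega(u_\beta)\big)\mathbf v_\beta.$$
Since $\lambda_\beta\ge\dot\omega$, this point lies on the segment from $\mathbf w_\beta(u_\beta)$ to $\mathbf w_\beta(u)$. Each $g_\beta$ is quasi-concave, so $g_\beta(\hat{\mathbf w}_\beta(u))\ge g_\beta(\mathbf w_\beta(u))$ for $u\in J$. Thus $G(\hat{\mathbf w})\ge G(\mathbf w)$ on $J$. Moreover, $\hat{\mathbf w}(u)=\hat{\mathbf p}+\omega(u)\mathbf v$ for a single point $\hat{\mathbf p}$.

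Changing variables, and then using the Cauchy–Schwarz inequality and (5.2)–(5.4), we obtain
$$
\begin{aligned}
F\big((1-\tau)\mathbf p+\tau\tilde{\mathbf p}\big)F(\hat{\mathbf p})
&\ge\int_JG(\mathbf c)\big((1-\tau)\dot s+\tau\dot{\tilde s}\big)\,\mathrm du\ \int_JG(\mathbf w)\,\dot\omega\,\mathrm du\\
&\ge\Big(\int_J\big(G(\mathbf a)\,\dot s\;G(\tilde{\mathbf a})\,\dot{\tilde s}\big)^{1/2}\,\mathrm du\Big)^2=|J|^2F(\mathbf p)F(\tilde{\mathbf p}).
\end{aligned}
$$
Bound $F(\hat{\mathbf p})$ by $\sup F$, and let $J$ increase to $(0,1)$. This proves (2.2). □

### 5.3 Proof of Theorem 2.2

The case $k=1$ is trivial, so we use the notation of Section 4.

**Step 1.** *For rational $\theta_i\ge0$ and any $b_i>0$, there is $\mathbf t^*\in\mathbb R^d$ such that*
$$\langle\mathbf t-\mathbf t^*,\nabla\Theta(\mathbf t)\rangle\le0,\qquad\mathbf t\in(0,\infty)^d.\tag{5.5}$$

Choose $N$ so that every $N\theta_i$ is an integer. By Proposition 4.1 and (Y), the vector $Y$ has a centre. Its law is invariant under permutations of the pairs $(T_j,X_j)$ and under sign changes of each $X_j$ and each $W_i$. By Lemma 5.1(i), averaging over this finite group gives a centre of the form $(\mathbf t^*,\mathbf 0,\dots,\mathbf t^*,\mathbf 0,\mathbf 0,\dots,\mathbf 0)$.

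The function $|L(\mathbf t,\mathbf x)|^{1/k}$ is concave where it is positive. Hence (4.1) is continuous at points with all $t_{ji}>0$ and all $\mathbf x_j=\mathbf 0$. Lemma 5.1(ii) and (4.2) give $\Theta(\mathbf t^*+c(\mathbf t-\mathbf t^*))\ge\Theta(\mathbf t)$ for $c<1$ close to $1$. Letting $c\uparrow1$ yields (5.5).

**Step 2.** *The function $\phi(\mathbf s)=\ln V(e^{s_1},\dots,e^{s_d})$ is concave.*

Let $\mathbf t$ lie off the exceptional hyperplanes. After discarding strictly redundant slabs, we may assume that $\theta_i^0:=t_i\,\partial_i\ln V(\mathbf t)>0$ for all $i$. Suppose the Hessian $H$ of $\phi$ at the corresponding point has a positive eigenvalue.

Choose rational $\theta_i\in(0,\theta_i^0)$ such that $H-\operatorname{diag}(\theta_i^0-\theta_i)$ is invertible and still has a positive eigenvalue. Put $b_i=(\theta_i^0-\theta_i)/t_i$. Then $\mathbf t$ is a critical point of $\Theta$, and $\nabla^2\Theta(\mathbf t)$ is congruent to this matrix.

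The left side of (5.5) vanishes at $\mathbf t$ and is nonpositive nearby, so its gradient $(\mathbf t-\mathbf t^*)\nabla^2\Theta(\mathbf t)$ is zero. Invertibility gives $\mathbf t^*=\mathbf t$. Then (5.5) makes $\mathbf t$ a maximum of $\Theta$, contradicting the positive eigenvalue.

Therefore $\nabla^2\phi\le0$ almost everywhere. Since $\ln V$ is concave, $\phi$ is locally semiconcave, so the singular part of its distributional Hessian is nonpositive as well. Hence $\phi$ is concave.

Apply this concavity between the points $(h_K(\mathbf u_i))_i$ and $(h_L(\mathbf u_i))_i$, at which $V$ is at least $|K|$ and $|L|$, respectively. Letting the set of directions increase to a dense set gives (2.3). This last passage is well known (see [11, 14]).

**Step 3.** *Proof of (2.4).*

Both sides of (2.4) are continuous in $K$ and $L$, so we may take them to be polytopes. Let $\pm\mathbf u_1,\dots,\pm\mathbf u_d$ include all their facet normals. Replacing $K$ by $K((h_K(\mathbf u_i)+\varepsilon)_i)$, we may also assume that every $\mathbf u_i$ is a facet normal of $K$. Thus $K=K(\mathbf h)$ with $h_i=h_K(\mathbf u_i)$, and $\theta_i^0:=h_i\,\partial_i\ln V(\mathbf h)>0$.

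Choose rational $\theta_i\in(0,\theta_i^0)$, and put $b_i=(\theta_i^0-\theta_i)/h_i$. By Step 2, $\Theta$ is strictly concave in logarithmic coordinates, so its critical point $\mathbf h$ is its unique maximiser. By (5.5), $\Theta$ does not decrease as one moves from $\mathbf h$ towards $\mathbf t^*$. This forces $\mathbf t^*=\mathbf h$.

Letting $\theta_i\uparrow\theta_i^0$ in (5.5) gives
$$\sum_i(t_i-h_i)\Big(\partial_i\ln V(\mathbf t)-\frac{\theta_i^0}{t_i}\Big)\le0.$$
By homogeneity, $\sum_it_i\,\partial_i\ln V(\mathbf t)=k=\sum_i\theta_i^0$. Hence
$$\sum_i\frac{\theta_i^0h_i}{t_i}\le\sum_ih_i\,\partial_i\ln V(\mathbf t).$$
For $t_i=h_L(\mathbf u_i)$ we have $K(\mathbf t)=L$, and this inequality is (2.4). □

### 5.4 Proof of Theorem 2.3

We combine Gromov's transport proof of the isoperimetric inequality with the device of Alesker, Dar and Milman [1] of parametrising two bodies by one copy of $\mathbb R^k$. The key observation is that a zonotope has a potential whose cofactor matrix is a superposition of straight lines.

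By continuity, we may assume $K=\sum_{j=1}^m[-\mathbf a_j,\mathbf a_j]$, where the $\mathbf a_j$ span $\mathbb R^k$. We may also assume $k\ge2$ and that the origin is interior to $L$.

**The potential of $K$.** Set
$$\varphi(\mathbf z)=\sum_j\ln\cosh\langle\mathbf a_j,\mathbf z\rangle,\qquad P=\nabla^2\varphi=\sum_j\kappa_j\,\mathbf a_j'\mathbf a_j,\qquad\kappa_j=\cosh^{-2}\langle\mathbf a_j,\mathbf z\rangle.$$
The map $\nabla\varphi$ is a diffeomorphism of $\mathbb R^k$ onto the interior of $K$, so $\int\det P\,\mathrm d\mathbf z=|K|$.

Let $B$ range over the $(k-1)$-element index sets for which $(\mathbf a_j)_{j\in B}$ is linearly independent. Let $\mathbf u_B$ be a unit normal to these vectors, and let $\Delta_B$ be the $(k-1)$-volume of the parallelepiped they span. The Cauchy–Binet formula gives
$$(\det P)\,P^{-1}=\sum_B\pi_B\,\mathbf u_B'\mathbf u_B,\qquad\pi_B=\Delta_B^2\prod_{j\in B}\kappa_j.\tag{5.6}$$
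The function $\pi_B$ is constant along lines in direction $\mathbf u_B$, and its integral over $\mathbf u_B^\perp$ is $2^{k-1}\Delta_B$. Each facet of $K$ is a translate of the zonotope generated by the $\mathbf a_j$ parallel to it. Consequently,
$$S_K=\sum_B2^{k-1}\Delta_B\,(\delta_{\mathbf u_B}+\delta_{-\mathbf u_B}).\tag{5.7}$$

**The potential of $L$.** We use the Brenier–Caffarelli theorem in the following form (see [1], their Section 1). Given a smooth positive probability density on $\mathbb R^k$ and a convex body $L$, there is a convex $C^2$ function whose gradient is a diffeomorphism onto the interior of $L$ and carries the given density to the uniform law on $L$.

Let $\chi$ be this function for the density $\det P/|K|$, and write $Q=\nabla^2\chi$. Then $Q$ is positive definite. For every unit vector $\mathbf u$ and every line $\mathbf z+\mathbb R\mathbf u$,
$$\int_{\mathbb R}\mathbf uP\mathbf u'\,\mathrm ds=2h_K(\mathbf u),\qquad\int_{\mathbb R}\mathbf uQ\mathbf u'\,\mathrm ds\le2w_L(\mathbf u).\tag{5.8}$$
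Indeed, these integrals are the increments of $\langle\nabla\varphi,\mathbf u\rangle$ and $\langle\nabla\chi,\mathbf u\rangle$ along the line.

**Comparison.** The $C^1$ map $R=\nabla\varphi\circ(\nabla\chi)^{-1}$ sends the interior of $L$ into $K$. Its divergence at $\nabla\chi(\mathbf z)$ is $\operatorname{tr}(PQ^{-1})(\mathbf z)>0$. Apply the divergence theorem on $cL$ and let $c\uparrow1$. Together with (5.6), this gives
$$
\begin{aligned}
\frac1{|L|}\int h_K\,\mathrm dS_L
&\ge\frac1{|L|}\int_L\operatorname{div}R
=\frac1{|K|}\int_{\mathbb R^k}\operatorname{tr}(PQ^{-1})\det P\,\mathrm d\mathbf z\\
&=\frac1{|K|}\sum_B\int_{\mathbb R^k}\pi_B\;\mathbf u_BPQ^{-1}P\mathbf u_B'\,\mathrm d\mathbf z.
\end{aligned}\tag{5.9}
$$
Two applications of the Cauchy–Schwarz inequality, followed by (5.8), show that on every line in direction $\mathbf u$,
$$\int_{\mathbb R}\mathbf uPQ^{-1}P\mathbf u'\,\mathrm ds\ \ge\ \int_{\mathbb R}\frac{(\mathbf uP\mathbf u')^2}{\mathbf uQ\mathbf u'}\,\mathrm ds\ \ge\ \frac{2h_K(\mathbf u)^2}{w_L(\mathbf u)}.$$
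In the term of (5.9) indexed by $B$, integrate first along $\mathbf u_B$ and then over $\mathbf u_B^\perp$. The right side of (5.9) is then at least
$$\frac1{|K|}\sum_B2^{k-1}\Delta_B\,\frac{2h_K(\mathbf u_B)^2}{w_L(\mathbf u_B)}.$$
By (5.7), this is the left side of (2.5). □
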